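\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Minimality of Agler--McCarthy varieties]{Defect ranges and minimality of Agler--McCarthy spectral varieties}
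\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that the closure of a distinguished variety $V\subset\bD^2$ is a spectral set for a pair $T$ of commuting contractions. We determine when it is a minimal one. For irreducible $V$, of any genus and with any singularities, the answer is an invariance condition on ranges of defect operators, and nothing is assumed about the spectrum of $T$. When the spectrum lies in $V$, the condition reduces to the existence of a non-constant extremal function. We also identify all contractions for which the closed unit disc is a minimal spectral set. For arbitrary $V$, we show that minimality is decided by functions with a single pole of explicitly bounded order.
\end{abstract}
\maketitle

\section{Introduction}

Let $T=(T_1,T_2)$ be a pair of commuting contractions on a non-zero Hilbert space $H$, with Taylor spectrum $\sigma(T)$. Write $\|f\|_K=\sup_K|f|$. A compact set $K\supset\sigma(T)$ is a \emph{spectral set} for $T$ if $\|r(T)\|\le\|r\|_K$ for all rational functions $r$ with poles off $K$. It is \emph{minimal} if none of its proper closed subsets has this property.

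A \emph{distinguished variety} is a non-empty set $V=\{(z,w)\in\bD^2:p(z,w)=0\}$, where $p$ is a polynomial, such that $\partial V=\ol V\setminus V$ lies in $\bT^2$. We always take $p$ of least degree, and call $V$ \emph{irreducible} if $p$ is. We call $V$ an \emph{Agler--McCarthy variety} for $T$ if $\|q(T)\|\le\|q\|_V$ for all polynomials $q$. In this case $\ol V$ is a spectral set \cite[Corollary 2.9]{CK}. Such varieties exist whenever $T_1$ and $T_2$ are pure with finite defects \cite{AM,DS}. Our aim is to decide when $\ol V$ is minimal.

In one variable the question goes back to Williams \cite{Wi}, who showed in particular that $\ol\bD$ is minimal for every completely non-normal matrix of norm one. Foia\c s and Williams \cite{FW} found that minimality can fail for functions of the Volterra operator. For pairs that are not subnormal, the best result known to us is due to Clou\^atre and Kumar \cite[Theorem 2.11]{CK}. It states that $\ol V$ is minimal provided that
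\begin{enumerate}[{\rm (a)}]
\item some function holomorphic near $\ol{\bD^2}$ maps $V$ biholomorphically onto $\bD$,
\item $\sigma(T)\subset V$, and
\item $\|\phi(T)\|=\|\phi\|_V=1$ for some non-constant $\phi\in\O(V)$.
\end{enumerate}
Here $\O(V)$ is the algebra of holomorphic functions on $V$. Condition (a) excludes all topology and all singularities from $V$. If $T_1$ has finite defect, then (b) forces $H$ to be finite-dimensional, as one sees in the Calkin algebra.

We give necessary and sufficient conditions that require none of (a), (b) and (c). Call a point $a\in V$ \emph{removable} if some spectral set contained in $\ol V$ omits $a$. Thus, $\ol V$ is minimal exactly when no smooth point of $V$ is removable.

For a smooth point $a$, let $\R_a$ be the algebra of rational functions on the curve $\{p=0\}$ that are regular on $V\setminus\{a\}$ and bounded near $\partial V$. Let $\A_a$ be the complex span of those members of $\R_a$ with real boundary values; this is a finitely generated algebra. A rational function on the curve is called \emph{inner} if it is regular on $V$ and has unimodular boundary values. All these functions can be applied to $T$ when $a\notin\sigma(T)$, once a harmless unitary summand has been discarded (see Subsection \ref{SS:prelim}). Finally, put $D_S=(I-S^*S)^{1/2}$ for a contraction $S$. Our main result is the following (Theorem \ref{T:main}).

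\begin{theoremx}\label{T:A}
Let $V$ be an irreducible Agler--McCarthy variety for $T$. A smooth point $a\in V$ is removable if and only if $a\notin\sigma(T)$ and
\begin{equation}\label{Eq:range}
g(T)^*\ran D_{\theta(T)}\subset\ran D_{\theta(T)}\quad\text{for all $g\in\A_a$ and all inner $\theta$.}
\end{equation}
Hence, $\ol V$ is minimal if and only if \eqref{Eq:range} fails at every smooth point of $V\setminus\sigma(T)$.
\end{theoremx}

No closures are taken in \eqref{Eq:range}. The criterion becomes particularly simple in two situations (Corollaries \ref{C:inside} and \ref{C:disc}).

\begin{theoremx}\label{T:B}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item Let $V$ be an irreducible Agler--McCarthy variety for $T$ with $\sigma(T)\subset V$. Then $\ol V$ is minimal if and only if {\rm (c)} holds.
\item Let $S$ be any contraction, and put $S_a=(S-aI)(I-\ol aS)^{-1}$. Then $\ol\bD$ is a minimal spectral set for $S$ if and only if $\ran D_{S_a}\ne\ran D_{S_a^*}$ for every $a\in\bD\setminus\sigma(S)$.
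\end{enumerate}
\end{theoremx}

Statement (i) weakens (a) to irreducibility and supplies the converse. An example following \cite[Theorem 2.11]{CK} shows that irreducibility cannot be dropped there. Statement (ii) completes the results of \cite{Wi,FW,CK} on the disc.

Two further results allow $V$ to be reducible. The first concerns finite defects (Theorem \ref{T:defect}).

\begin{theoremx}\label{T:C}
Let $V$ be an Agler--McCarthy variety for $T$. Assume that $T_1$ is completely non-unitary and that $D_{T_1}$ or $D_{T_1^*}$ has finite rank. If $q(T)$ has infinite rank for every divisor $q$ of $p$ with $\deg q<\deg p$, then $\ol V$ is minimal. In particular, this holds if $V$ is irreducible and $\dim H=\infty$.
\end{theoremx}

On a reducible variety, \eqref{Eq:range} no longer implies removability (Example \ref{E:lines}). There is still a complete criterion, although a less explicit one (Theorem \ref{T:order}).

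\begin{theoremx}\label{T:D}
Let $V$ be an Agler--McCarthy variety for $T$, let $(m_1,m_2)$ be the bidegree of $p$, and put $\gamma=(m_1-1)(m_2-1)$. A smooth point $a\in V\setminus\sigma(T)$ is removable if and only if it has a neighbourhood $B$ such that $\|r(T)\|\le\|r\|_{V\setminus B}$ for all $r\in\R_a$ whose pole at $a$ has order at most $10\gamma+2$.
\end{theoremx}

The arguments in \cite{Wi,CK} rest on duality for extremal problems. Ours start from an operator identity (Lemma \ref{L:identity}) and from the symmetry of the curve in $\bT^2$. Several of our tools are borrowed. Passing to the normalization of $V$ follows \cite{AM}. The calculus in Subsection \ref{SS:defect} is a form of Agler's hereditary calculus. The use of finitely supported boundary measures to generate functions with positive real part is familiar from multiply connected domains \cite{Ag,AHR,DM}.

\section{Removable points of arbitrary distinguished varieties}

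Throughout, $V$ is an Agler--McCarthy variety for $T$. In particular, $p(T)=0$.

\subsection{Preliminaries on the functional calculus}\label{SS:prelim}

If $|\zeta|=1$, then $\ker(T_1-\zeta I)=\ker(T_1^*-\ol\zeta I)$ reduces $T$. On this space the contraction $T_2$ is annihilated by $p(\zeta,\cdot)$ and has unimodular spectrum, so it is unitary. The closed span of these spaces thus carries a unitary pair with spectrum in $\partial V$. Adjoining $\partial V$ to a spectral set keeps it spectral, so discarding this summand does not affect which points of $V$ are removable. (If nothing is left, then all of them are.) \emph{We therefore assume that $T_1$ has no unimodular eigenvalues.}

Let $Z$ be the closure of $\{p=0\}$ in $\bP^1\times\bP^1$. It is invariant under $\tau(z,w)=(1/\ol z,1/\ol w)$, and it is the disjoint union of $V$, $\partial V$ and $\tau(V)$; see \cite{AM,Kn}. By \cite[Lemma 2.8]{CK}, $\ol V$ is polynomially convex and each closed set $K\subset\ol V$ is rationally convex.

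Let $r$ be a rational function on $Z$ that is regular on such a set $K$. The ideal of denominators of $r$ has finitely many zeros, all outside $K$. By rational convexity and the Nullstellensatz, this ideal contains a polynomial without zeros on $K$. Hence $r(T)$ is defined if $K\supset\sigma(T)$, and $\|r(T)\|\le\|r\|_K$ if $K$ is spectral.

Let $\pi:X\to Z$ be obtained by normalizing $Z$ at the points of $\partial V$ only, and put $\Gamma=\pi^{-1}(\partial V)$. We regard $V$ as a subset of $X$ and lift $\tau$ to $X$. The set $\Gamma=\{|z|=1\}$ has no isolated points, so it is the fixed set of $\tau$. It is therefore a smooth real curve. It follows that $dz\neq0$ on $\Gamma$, and $z:\Gamma\to\bT$ is a covering map.

For a rational function $f$, put $f^\#=\ol{f\circ\tau}$, and call $f$ \emph{real} if $f=f^\#$. Let $\R$ be the algebra of rational functions regular on $V\cup\Gamma$. In this language, $\R_a$ consists of the functions regular on $(V\cup\Gamma)\setminus\{a\}$, and $\A_a$ of those regular on $X\setminus\{a,\tau a\}$.

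The sheaf $\pi_*\O_X/\O_Z$ has finite length. So there is a polynomial $\eta(z)=\prod_j(1-\ol{\zeta_j}z)$, with $\zeta_j\in\bT$, such that $\eta r$ is regular at $\xi\in\partial V$ whenever $r$ is regular on $\pi^{-1}(\xi)$. By our standing assumption, $\eta(T_1)$ has dense range.

\begin{lemma}\label{L:calculus}
Let $K\subset\ol V$ be a spectral set and let $r$ be regular on $\pi^{-1}(K)$. There is a unique bounded operator $r(T)$ with $r(T)\eta(T_1)=(\eta r)(T)$, and $\|r(T)\|\le\|r\|_{\pi^{-1}(K)}$.
\end{lemma}
\begin{proof}
For $0<t<1$ put
\[
\eta_t(z)=\prod_j\frac{1+t}{2}\cdot\frac{1-\ol{\zeta_j}z}{1-t\ol{\zeta_j}z}.
\]
On $\ol\bD$ we have $|\eta_t|\le1$, and $\eta_t\eta\to\eta$ uniformly as $t\to1$. Thus $\eta_t(T_1)\to I$ strongly. From $\eta_t(T_1)(\eta r)(T)=(\eta_tr)(T)\eta(T_1)$ we obtain
\[
\|(\eta r)(T)x\|\le\|r\|_{\pi^{-1}(K)}\|\eta(T_1)x\|,\quad x\in H.\qedhere
\]
\end{proof}

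For a positive operator $P$, write $\|x\|_P=\langle Px,x\rangle^{1/2}$. An operator $Y$ is \emph{dominated} by $P$ if $|\langle Yx,y\rangle|\le C\|x\|_P\|y\|_P$ for some constant $C$. For self-adjoint $Y$, this is equivalent to $\pm Y\le CP$.

\subsection{Functions with a single pole}

Fix a smooth point $a\in V\setminus\sigma(T)$. We have $\dim H^1(Z,\O_Z)=\gamma$ \cite[Exercise III.5.6]{Ha}. Hence, at most $\gamma$ positive integers fail to occur as the order of the pole of a function regular on $Z\setminus\{a\}$. These orders form a semigroup, so they include all integers $n\ge d$, where $d=2\gamma+1$.

For $d\le n<2d$, choose $e_n$ regular on $Z\setminus\{a\}$ with a pole of order $n$. Put $e_{n+d}=e_de_n$ for $n\ge d$. For $1\le n<d$ put $e_n=\ell^{d-n}e_d$, where $\ell$ is a polynomial whose restriction to $V$ has a simple zero at $a$. We may choose a local coordinate $\lambda$ at $a$ and rescale so that $e_d=\lambda^{-d}$ and $e_n=\lambda^{-n}(1+O(\lambda))$ for all $n$. For small $\rho$, let $B_\rho=\{|\lambda|<\rho\}$.

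Each $r\in\R_a$ is uniquely a finite sum
\[
r=f+\sum_{n\ge1}c_n(r)e_n,\qquad f\in\R.
\]
By Lemma \ref{L:calculus} with $K=\ol V$, the relation $r(T)\eta(T_1)=(\eta r)(T)$ therefore defines a unital homomorphism $\R_a\to B(H)$. Put
\[
r^\flat=\sum_{n\ge d}\big(c_n(r)e_n-\ol{c_n(r)}e_n^\#\big).
\]
Then $\re r^\flat=0$ on $\Gamma$. Since $e_n^\#\in\R$ for $n\geq d$, the pole of $r-r^\flat$ at $a$ has order less than $d$. Let $[r]_\rho$ be the uniform distance on $\partial B_\rho$ from $r$ to the functions holomorphic near $\ol{B_\rho}$.

\begin{lemma}\label{L:coeff}
For all large $M$ and all $r\in\R_a$, we have $\sum_n|c_n(r)|M^n\le2[r]_{1/(2M)}$.
\end{lemma}
\begin{proof}
Give a principal part $\sum a_n\lambda^{-n}$ the norm $\sum|a_n|M^n$. There are only finitely many distinct germs $\lambda^ne_n$. So for large $M$ and every $n$, the principal part of $e_n$ is within $M^n/2$ of $\lambda^{-n}$. The principal part of $r$ thus has norm at least $\frac12\sum|c_n(r)|M^n$. By Cauchy's estimates, its norm is at most $[r]_{1/(2M)}$.
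\end{proof}

Let $\mathcal G$ be the finite set of real functions $(e_n+e_n^\#)/2$ and $(e_n-e_n^\#)/2i$, for $d\le n<2d$.

\begin{lemma}\label{L:growth}
Let $P\ge0$. Assume that $\|g(T)x\|_P\le C\|x\|_P$ and $\pm\im g(T)\le CP$ for all $g\in\mathcal G$ and $x\in H$. Then there is $M$, depending only on $C$, such that
\[
\pm\re r^\flat(T)\le\Big(\sum_n|c_n(r)|M^n\Big)P,\quad r\in\R_a.
\]
\end{lemma}
\begin{proof}
For $u\in\A_a$ put $\partial u=u(T)-u^\#(T)^*$. This is linear in $u$, it equals $2i\im u(T)$ for real $u$, and
\[
\partial(uv)=(\partial u)\,v(T)+u^\#(T)^*\,\partial v.
\]
For $n\ge d$, the function $e_n$ is a product of $k\le n$ factors taken from $e_d,\dots,e_{2d-1}$. So $\partial e_n$ is dominated by $P$ with constant $2k(2C)^k$. Finally, $\re r^\flat(T)=\sum_{n\ge d}\re(c_n(r)\partial e_n)$.
\end{proof}

Suppose that $\|r(T)\|\le\|r\|_{V\setminus B_\rho}$ for all $r$ in some subspace of $\R_a$ containing the constants. By the maximum principle and the Hahn--Banach theorem, the functions in that subspace satisfy
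\begin{equation}\label{Eq:pos}
\re r\ge0\text{ on }\Gamma\cup\partial B_\rho\quad\Longrightarrow\quad\re r(T)\ge0.
\end{equation}
If $a$ is removable and $\rho$ is small, then this applies to all of $\R_a$, by Lemma \ref{L:calculus}. The next lemma goes in the opposite direction. Let $W$ be the connected component of the normalization of $V$ that contains $a$.

\begin{lemma}\label{L:sequence}
If $a$ is not removable, then there are $r_k\in\R_a$ with $\re r_k>0$ on $\Gamma$ and $\re r_k(T)\not\ge0$, which converge locally uniformly on $W\setminus\{a\}$ to a function $f$ that is holomorphic on $W$ and has $\re f>0$.
\end{lemma}
\begin{proof}
Put $L_\rho=(V\cup\Gamma)\setminus B_\rho$. Suppose that for some $\rho$ we have $\re r(T)\ge0$ whenever $r\in\R_a$ and $\re r>0$ on $L_\rho$. Then $\|r(T)\|\le2\|r\|_{L_\rho}$, so the functional calculus extends to the closure $\mathcal U$ of $\R_a$ in $\mathrm C(L_\rho)$. Considering $(1+u)/(1-u)$ for $\|u\|<1$, we see that the extension is contractive.

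Let $K$ be the set of points $(\chi(z),\chi(w))$, where $\chi$ is a character of $\mathcal U$. Then $\sigma(T)\subset K$, and $K\subset\ol V$ by polynomial convexity. A rational function with poles off $K$ defines an element of $\mathcal U$ whose norm is its supremum on $K$. So $K$ is a spectral set. Since $\ell e_1$ is regular and non-zero at $a$, there are polynomials $q_1,q_2$ with $q_1=q_2\ell e_1$ on $V$ and $q_1(a)\ne0$. As $\ell(a)=0$, this gives $a\notin K$, contrary to our assumption.

Thus, for large $k$ there is $r_k\in\R_a$ with $\re r_k>0$ on $L_{1/k}$ and $\re r_k(T)\not\ge0$. We may normalize so that $r_k=1$ at a fixed point of $W\setminus\{a\}$. By Montel's theorem, a subsequence converges on $W\setminus\{a\}$. The limit has positive real part, so it extends holomorphically across $a$.
\end{proof}

\subsection{Invariance of defect ranges}

The following elementary identity drives the paper.

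\begin{lemma}\label{L:identity}
Let $F,G$ be commuting operators with $P=\re F\ge0$. If $\pm\re(FG^j)\le CP$ for $j=1,2$, then $\|Gx\|_P\le(2C+1)\|x\|_P$ for all $x$.
\end{lemma}
\begin{proof}
Expanding the right-hand side shows that
\[
G^*PG=G^*\re(FG)+\re(FG)\,G-\re(FG^2).
\]
Hence $\|Gx\|_P^2\le2C\|Gx\|_P\|x\|_P+C\|x\|_P^2$.
\end{proof}

We abbreviate $D_{\theta(T)}$ to $D_\theta$.

\begin{proposition}\label{P:necessary}
Assume that $a$ is removable. Let $\theta$ be inner with $|\theta(a)|<1$, and let $g\in\A_a$ be real. Then there is $C$ such that $\|D_\theta g(T)x\|\le C\|D_\theta x\|$ for all $x$, and
\[
\pm(I-t\theta(T))^*\,\im g(T)\,(I-t\theta(T))\le CD_\theta^2,\qquad t\in\{-1,1\}.
\]
\end{proposition}
\begin{proof}
Fix a small $\rho$. For $-1<t<1$, put $f_t=(1+t\theta)/(1-t\theta)$ and $P_t=\re f_t(T)$. On $\partial B_\rho$, both $|f_t|$ and $1/\re f_t$ are bounded independently of $t$. Since $g$ is real on $\Gamma$, there is $C$ independent of $t$ such that
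\begin{equation}\label{Eq:scalar}
|\im g|,\ |\re(f_tg)|,\ |\re(f_tg^2)|\le C\re f_t\quad\text{on }\Gamma\cup\partial B_\rho.
\end{equation}
By \eqref{Eq:pos} and Lemma \ref{L:identity}, we get $\pm\im g(T)\le CP_t$ and $g(T)^*P_tg(T)\le(2C+1)^2P_t$. Multiply these inequalities by $I-t\theta(T)$ on the right and by its adjoint on the left. This turns $P_t$ into $I-t^2\theta(T)^*\theta(T)$. Now let $t\to\pm1$.
\end{proof}

We can now prove Theorem \ref{T:C}, in a slightly more precise form.

\begin{theorem}\label{T:defect}
Assume that $T_1$ is completely non-unitary and that $D_{T_1}$ or $D_{T_1^*}$ has finite rank. Let $a$ be a removable smooth point, and write $p=p_0q$ with $p_0$ irreducible and $p_0(a)=0$. Then $q(T)$ has finite rank.
\end{theorem}
\begin{proof}
Passing to $T^*$ and the conjugate variety if needed, we may assume that $N=\ker D_{T_1}$ has finite codimension. Apply Proposition \ref{P:necessary} with $\theta=z$. For real $g\in\A_a$, the first inequality shows that $N$ is invariant for $g(T)$. Since $I\pm T_1^*$ is injective, the second shows that $\im g(T)(I\pm T_1)$ vanishes on $N$ for both signs. So $\im g(T)$ vanishes on $N$. Thus $g\mapsto g(T)|_N$ is a $*$-representation of $(\A_a,\#)$.

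Let $v=\prod_\xi(e_d-e_d(\xi))^k$, where $\xi$ runs over the poles of $z$ on $Z$. For large $k$, both $v$ and $u=zv$ lie in $\A_a$, and $u^\#u=v^\#v$. The normal operators $u(T)|_N$ and $v(T)|_N$ therefore have the same kernel, so their ranges have the same closure $N_0$. As $T_1v(T)=u(T)$, the operator $T_1$ maps $N_0$ isometrically onto itself. Hence $N_0=\{0\}$, and $v(T)$ has finite rank.

Clearing denominators in $v$, we find a polynomial $q_1$, not divisible by $p_0$, such that $q_1(T)$ has finite rank. The ideal $(p_0,q_1)$ contains a non-zero polynomial $\chi(z)$. Since $p(T)=0$, the operator $\chi(T_1)q(T)$ has finite rank. Every eigenspace of $T_1$ meets $N$ trivially and so is finite-dimensional. Thus $\ker\chi(T_1)$ is finite-dimensional, and $q(T)$ has finite rank.
\end{proof}

\subsection{Poles of bounded order}

The same identity yields Theorem \ref{T:D}.

\begin{theorem}\label{T:order}
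A smooth point $a\in V\setminus\sigma(T)$ is removable if and only if there is $\rho>0$ such that $\|r(T)\|\le\|r\|_{V\setminus B_\rho}$ for all $r\in\R_a$ with a pole of order at most $10\gamma+2$.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{L:calculus}. Assume that the inequality holds but that $a$ is not removable. Take $r_k\to f$ as in Lemma \ref{L:sequence}. By Lemma \ref{L:coeff}, $\sum_n|c_n(r_k)|M^n\to0$ for every $M$. Hence $f_k=r_k-r_k^\flat$ converges to $f$ uniformly on $\partial B_\rho$, while $\re f_k=\re r_k>0$ on $\Gamma$.

Consequently, for large $k$ and all $g\in\mathcal G$, the estimate \eqref{Eq:scalar} holds with $f_k$ in place of $f_t$ and with $C$ independent of $k$. The functions involved have poles of order at most $(d-1)+2(2d-1)=10\gamma+2$, so \eqref{Eq:pos} applies to them. By Lemma \ref{L:identity}, the operators $P_k=\re f_k(T)\ge0$ satisfy the hypotheses of Lemma \ref{L:growth} with a common constant. For some $M$ and all large $k$ we then have
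\[
\re r_k(T)=P_k+\re r_k^\flat(T)\ge\Big(1-\sum_n|c_n(r_k)|M^n\Big)P_k\ge0,
\]
which is a contradiction.
\end{proof}

\section{Minimality of irreducible varieties}

Until Example \ref{E:lines}, we assume that $V$ is irreducible. The closure of $W\cup\tau(W)$ is open and closed in the normalization of $X$, so $W$ is the whole normalization of $V$. A non-constant inner function $\theta$ therefore has $|\theta|<1$ on $V$. Since $\theta^\#=1/\theta$, it defines a morphism $X\to\bP^1$ with $\theta^{-1}(\bT)=\Gamma$. As $\Gamma$ is smooth, $\theta'=d\theta/dz$ has no zeros on $\Gamma$.

\subsection{Balanced measures}

A meromorphic differential $\omega$ on the normalization of $X$ is \emph{regular} if, for each $\xi\in X$ and each $f$ regular at $\xi$, the residues of $f\omega$ at the points above $\xi$ sum to zero. We use the duality theorem for singular curves \cite[Chapter IV]{Se} in the following form. The regular differentials form a finite-dimensional space. Moreover, principal parts $f_i$ at finitely many smooth points $\xi_i$ come from a rational function regular elsewhere on $X$ if and only if $\sum_i\Res_{\xi_i}(f_i\omega)=0$ for every regular $\omega$.

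Let $\Omega$ be the real space of regular differentials with $\ol{\tau^*\omega}=\omega$. Its complex span contains every regular differential. On $\Gamma$, the form $dm=dz/(2\pi iz)$ is a positive measure, and each $\omega\in\Omega$ equals $\hat\omega\,dm$ for a smooth real function $\hat\omega$. Call a real measure $\mu$ on $\Gamma$ \emph{balanced} if $\int\hat\omega\,d\mu=0$ for all $\omega\in\Omega$.

\begin{lemma}\label{L:balanced}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item Let $\mu=\sum_{i=1}^l\alpha_i\delta_{\xi_i}$ be balanced, with $l\geq1$, distinct points $\xi_i$ and $\alpha_i>0$. There is an inner function $\theta$ with $\theta^{-1}(1)=\{\xi_1,\dots,\xi_l\}$ and $|\theta'(\xi_i)|=1/\alpha_i$.
\item Finitely many non-constant inner functions $\theta_1,\dots,\theta_s$ give a closed embedding $X\to(\bP^1)^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\zeta_i=z(\xi_i)$ and $f_i=\alpha_i(\zeta_i+z)/(\zeta_i-z)$. Then $\Res_{\xi_i}(f_i\omega)$ is a fixed non-zero multiple of $\alpha_i\hat\omega(\xi_i)$. By duality, some $h$ has the principal part of $f_i$ at each $\xi_i$ and is regular elsewhere. Since $f_i^\#=-f_i$, we may replace $h$ by $(h-h^\#)/2$. Now $h$ is imaginary on $\Gamma$, and $h-f_i$ is holomorphic near $\xi_i$ and imaginary on $\Gamma$. By the minimum principle, $\re h>0$ on $V$. Take $\theta=(h-1)/(h+1)$.

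(ii) The functions $z,w$ embed $X\setminus\Gamma$, and $dz\ne0$ on $\Gamma$. It remains to separate finitely many pairs $\xi\ne\xi'$ in $\Gamma$. By duality applied to $(\zeta+z)/(\zeta-z)$, the counting measure of each fibre $z^{-1}(\zeta)$, $\zeta\in\bT$, is balanced. Let $E$ be a finite union of such fibres, avoiding $\xi$ and $\xi'$, so large that no non-zero $\hat\omega$ vanishes on $E$. Then $\delta_\xi+\mu$ is balanced for some real measure $\mu$ on $E$. After adding a large multiple of the counting measure of $E$, we obtain from (i) an inner function with $\theta(\xi)=1\ne\theta(\xi')$.
\end{proof}

\subsection{A common defect operator}\label{SS:defect}

In this subsection and the next, we fix a smooth point $a\in V\setminus\sigma(T)$ satisfying \eqref{Eq:range}, and write $\A=\A_a$. By Douglas' lemma \cite{Do}, condition \eqref{Eq:range} says that for each $g\in\A$ and each inner $\theta$ there is $C$ with
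\begin{equation}\label{Eq:inv}
\|D_\theta g(T)x\|\le C\|D_\theta x\|,\quad x\in H.
\end{equation}

The algebra $\A$ is the coordinate ring of the affine curve $Y=X\setminus\{a,\tau a\}$, and $\A\otimes\A$ is that of $Y\times Y$. Let $J\subset\A\otimes\A$ be the ideal of the diagonal. Define a linear map on $\A\otimes\A$ by $(u\otimes v)(T)=v^\#(T)^*u(T)$. Then
\begin{equation}\label{Eq:module}
((u\otimes v)k)(T)=v^\#(T)^*\,k(T)\,u(T),\quad k\in\A\otimes\A.
\end{equation}

Let $\theta$ be a non-constant inner function. Choose finitely many generators $v_i$ of the ideal $\{v\in\A:\theta v\in\A\}$, and put $u_i=\theta v_i$. At each point of $Y$, either $\theta$ or $1/\theta$ is regular. So the functions $u_i,v_i$ have no common zero on $Y$. Put
\[
k^\theta_{ij}=v_i\otimes v_j^\#-u_i\otimes u_j^\#\in J,\qquad\kappa_\theta=\sum_ik_{ii}^\theta,\qquad\Delta_\theta=\kappa_\theta(T).
\]
Since $k^\theta_{ij}(T)=v_j(T)^*D_\theta^2v_i(T)$, the operator $\Delta_\theta$ is positive and dominates each $k_{ij}^\theta(T)$. By \eqref{Eq:inv}, $\Delta_\theta$ is dominated by $D_\theta^2$, and $\A$ acts boundedly for $\|\cdot\|_{\Delta_\theta}$.

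\begin{lemma}\label{L:diagonal}
For every non-constant inner $\theta$ and every $k\in J$, the operator $k(T)$ is dominated by $\Delta_\theta$.
\end{lemma}
\begin{proof}
Both $[v_i:u_i]$ and $[u_j^\#:v_j^\#]$ are homogeneous coordinates for $\theta$ where they are defined. Hence the $k_{ij}^\theta$ generate the pull-back under $\theta\times\theta$ of the ideal of the diagonal of $\bP^1\times\bP^1$. With $\theta_1,\dots,\theta_s$ as in Lemma \ref{L:balanced}(ii), it follows that the elements $k_{ij}^{\theta_l}$ together generate $J$. Put $\kappa=\kappa_\theta+\sum_l\kappa_{\theta_l}$ and $Q=\kappa(T)$. Then $\A$ acts boundedly for $\|\cdot\|_Q$, and by \eqref{Eq:module}, $Q$ dominates $k(T)$ for all $k\in J$. It suffices to show that $\Delta_\theta$ dominates $Q$.

Assume not. Consider the $\|\cdot\|_Q$-bounded sequences $(x_n)$ with $\|x_n\|_{\Delta_\theta}\to0$, equipped with the seminorm $\limsup\|x_n\|_Q$. Taking the quotient by null vectors and completing, we obtain a non-zero Banach space on which $\A$ acts boundedly. Finitely many commuting operators on such a space have a joint approximate eigenvalue \cite{SZ}. Apply this to generators of $\A$ and select a diagonal sequence. We find $\xi\in Y$ and $x_n\in H$ with
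\[
\|x_n\|_Q=1,\qquad\|x_n\|_{\Delta_\theta}\to0,\qquad\|(g(T)-g(\xi)I)x_n\|_Q\to0\quad(g\in\A).
\]
By \eqref{Eq:module}, for $b\in\A\otimes\A$ and $k\in J$ we have
\begin{equation}\label{Eq:local}
\langle(bk)(T)x_n,x_n\rangle=b(\xi,\tau\xi)\langle k(T)x_n,x_n\rangle+o(1).
\end{equation}

We claim that $\kappa_\theta$ generates $J$ locally at $(\xi,\tau\xi)$. If $\xi\notin\Gamma$, then $|\theta(\xi)|\ne1$, so
\[
\kappa_\theta(\xi,\tau\xi)=\sum_i\big(|v_i(\xi)|^2-|u_i(\xi)|^2\big)\ne0.
\]
If $\xi\in\Gamma$, then $\kappa_\theta=(\sum_iv_i\otimes v_i^\#)(1-\theta\otimes\theta^{-1})$. The first factor is non-zero at $(\xi,\xi)$, and the second is a local equation of the diagonal because $\theta'(\xi)\ne0$. This proves the claim.

Thus $b\kappa=b'\kappa_\theta$ for some $b,b'\in\A\otimes\A$ with $b(\xi,\tau\xi)\ne0$. Applying \eqref{Eq:local} to both sides gives $b(\xi,\tau\xi)=0$, a contradiction.
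\end{proof}

From now on, $\Delta$ denotes $\Delta_z$.

\begin{proposition}\label{P:Delta}
The algebra $\A$ acts boundedly for $\|\cdot\|_\Delta$, and $\Delta$ dominates $\im g(T)$ for each real $g\in\A$. For each non-constant inner $\theta$ there is $C$ such that
\begin{equation}\label{Eq:common}
\|y\|_\Delta+\|\theta(T)y\|_\Delta\le C\|D_\theta y\|,\quad y\in H.
\end{equation}
\end{proposition}
\begin{proof}
The first assertion was noted above. Lemma \ref{L:diagonal} applied to $g\otimes1-1\otimes g$ gives the second. Applied to $\kappa_z$, it shows that $D_\theta^2$ dominates $\Delta$. If $u_i,v_i$ are the functions attached to $z$, then
\[
\theta(T)^*\Delta\theta(T)=\Delta-\sum_iv_i(T)^*D_\theta^2v_i(T)+\sum_iu_i(T)^*D_\theta^2u_i(T),
\]
which is dominated by $D_\theta^2$ in view of \eqref{Eq:inv}.
\end{proof}

\subsection{Approximate representing measures}

Next, we represent the functional calculus on $\Gamma$, up to an error controlled by $\Delta$.

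\begin{lemma}\label{L:measure}
There are $\rho,C>0$ with the following property. For each $x\in H$ there is a measure $\nu_x$ on $\Gamma$, the sum of a positive measure and a measure with smooth real density, such that
\begin{equation}\label{Eq:rep}
\Big|\re\langle r(T)x,x\rangle-\int\re r\,d\nu_x\Big|\le C[r]_\rho\|x\|_\Delta^2,\quad r\in\R_a.
\end{equation}
\end{lemma}
\begin{proof}
For $r\in\R_a$ and $\omega\in\Omega$, the residue theorem gives
\begin{equation}\label{Eq:res}
\int_\Gamma(\re r)\,\hat\omega\,dm=-2\pi\im\Res_a(r\omega).
\end{equation}
Suppose that these numbers all vanish. Since $\Res_{\tau a}(r^\#\omega)=\ol{\Res_a(r\omega)}$, duality provides $h\in\A$ with the principal parts of $r$ at $a$ and of $-r^\#$ at $\tau a$. Then $r-(h-h^\#)/2\in\R$. The common kernel of the functionals \eqref{Eq:res} is therefore
\[
\mathcal S=\R+\{ig:g\in\A\text{ real}\}.
\]
Fix a real complement $\mathcal L$ of $\mathcal S$ in $\R_a$. It is finite-dimensional, and every real functional on it has the form \eqref{Eq:res}.

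By Lemma \ref{L:calculus} and the Hahn--Banach theorem, some positive measure on $\Gamma$ represents $f\mapsto\langle f(T)x,x\rangle$ on $\R$. Adding a suitable $\hat\omega\,dm$, we obtain $\nu_x$ such that
\[
\Lambda(r)=\re\langle r(T)x,x\rangle-\int\re r\,d\nu_x
\]
vanishes on $\R+\mathcal L$. For real $g\in\A$ we have $\Lambda(ig)=-\langle\im g(T)x,x\rangle$. By Proposition \ref{P:Delta}, each fixed $r\in\R_a$ thus satisfies $|\Lambda(r)|\le C_r\|x\|^2_\Delta$, with $C_r$ independent of $x$.

Use this for $e_n$ and $ie_n$ with $n<d$, and use Lemma \ref{L:growth} with $P=\Delta$ for $r^\flat$. We get $|\Lambda(r)|\le\sum_n|c_n(r)|M^n\|x\|_\Delta^2$ for some $M$ independent of $r$ and $x$. Lemma \ref{L:coeff} finishes the proof.
\end{proof}

Let $\nu_x'$ be the derivative of $\nu_x$ with respect to $m$. Let $\Gamma_x$ be the set of $\xi\in\Gamma$ such that $\nu_x'$ exists and is finite at every point of $z^{-1}(z(\xi))$. This set has full measure. Let $\psi:\Gamma\to\bT$ be a smooth covering map with $\psi^{-1}(1)\subset\Gamma_x$, and let $u$ be continuous on $\Gamma$. Fatou's theorem on radial limits, applied to $\psi_*(u\nu_x)$, gives
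\begin{equation}\label{Eq:Fatou}
\lim_{t\to1}\int u\,\re\frac{1+t\psi}{1-t\psi}\,d\nu_x=\sum_{\psi(\xi)=1}\frac{u(\xi)\nu_x'(\xi)}{|\psi'(\xi)|}.
\end{equation}
We need two lower bounds for $\nu_x'$.

\begin{lemma}\label{L:lower}
There is $C_0$ such that $\nu_x'(\xi)\ge-C_0\|x\|_\Delta^2$ for all $x\in H$ and $\xi\in\Gamma_x$.
\end{lemma}
\begin{proof}
Put $\zeta=z(\xi)$. Choose a real $g\in\A$ equal to $1$ at $\xi$ and to $0$ on the rest of $z^{-1}(\zeta)$. By compactness of $\Gamma$, we can take $g$ from a fixed bounded subset of a finite-dimensional space. The constants below are then independent of $\xi$, $x$ and $t\in(0,1)$.

Let $f=(1+t\ol\zeta z)/(1-t\ol\zeta z)$, $F=f(T)$, $G=g(T)$ and $y=(I-t\ol\zeta T_1)^{-1}Gx$. By \eqref{Eq:common}, there is $c>0$ with
\[
\re\langle FGx,Gx\rangle=\|y\|^2-t^2\|T_1y\|^2\ge c\|(I+t\ol\zeta T_1)y\|_\Delta^2=c\|FGx\|_\Delta^2.
\]
Since $\Delta$ dominates $G-G^*$, we find
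\[
\re\langle G^2Fx,x\rangle\ge c\|FGx\|_\Delta^2-C\|FGx\|_\Delta\|x\|_\Delta\ge-\frac{C^2}{4c}\|x\|_\Delta^2.
\]
The numbers $[g^2f]_\rho$ are uniformly bounded. Apply \eqref{Eq:rep} to $g^2f$, and let $t\to1$ using \eqref{Eq:Fatou}.
\end{proof}

\begin{lemma}\label{L:strict}
Let $\sum_{i=1}^l\alpha_i\delta_{\xi_i}$ be as in Lemma \ref{L:balanced}{\rm (i)}. Let $\|x_k\|_\Delta=1$, and let $\xi_{i,k}\in\Gamma_{x_k}$ converge to $\xi_i$ as $k\to\infty$. Then there are $c>0$ and numbers $\beta_{i,k}\to\alpha_i$ such that $\sum_i\beta_{i,k}\nu'_{x_k}(\xi_{i,k})\ge c$ for all large $k$.
\end{lemma}
\begin{proof}
Let $\theta$ be given by Lemma \ref{L:balanced}(i). Fix real $b_1,\dots,b_l\in\A$ such that $(b_i(\xi_j))$ is the identity matrix. For large $k$, there is a real combination $g_k$ of the $b_i$, with coefficients tending to $0$, such that $\psi_k=e^{ig_k}\theta$ equals $1$ at each $\xi_{j,k}$. Since $\psi_k\to\theta$ in $\mathrm C^1(\Gamma)$, the map $\psi_k:\Gamma\to\bT$ is eventually a covering of degree $l$. Its fibre over $1$ then consists exactly of the points $\xi_{j,k}$, and $\beta_{j,k}=|\psi_k'(\xi_{j,k})|^{-1}\to\alpha_j$.

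Put $G_k=g_k(T)$ and $\Psi_k=e^{iG_k}\theta(T)$. By Proposition \ref{P:Delta}, there are $\eps_k\to0$ with $\|G_ky\|_\Delta\le\eps_k\|y\|_\Delta$ and $\pm\im G_k\le\eps_k\Delta$. Differentiating $s\mapsto\|e^{isG_k}y\|^2$ gives
\[
\|e^{iG_k}y\|^2\le\|y\|^2+2\eps_ke^{2\eps_k}\|y\|_\Delta^2.
\]
Apply this to $\theta(T)y$ and use \eqref{Eq:common} twice. There is $c>0$ such that, for large $k$ and all $0<t<1$,
\[
\|y\|^2-\|\Psi_ky\|^2\ge\tfrac12\|D_\theta y\|^2\ge2c\|(I-t\Psi_k)y\|_\Delta^2,\quad y\in H.
\]
Thus $\Psi_k$ is a contraction and $\re\,(I+t\Psi_k)(I-t\Psi_k)^{-1}\ge2c\Delta$.

Let $h_{k,t}=(1+t\psi_k)/(1-t\psi_k)$. On $\partial B_\rho$ we have $\psi_k\to\theta$ uniformly and $|\theta|<1$. So $[h_{k,t}]_\rho\to0$ as $k\to\infty$, uniformly in $t$. By truncating the geometric and exponential series, we see that \eqref{Eq:rep} remains valid for $h_{k,t}$. Hence $\int\re h_{k,t}\,d\nu_{x_k}\ge c$ for large $k$ and all $t$. Let $t\to1$ and use \eqref{Eq:Fatou}.
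\end{proof}

\subsection{The characterization}

We are ready to prove Theorem \ref{T:A}.

\begin{theorem}\label{T:main}
Let $V$ be an irreducible Agler--McCarthy variety for $T$. A smooth point $a\in V\setminus\sigma(T)$ is removable if and only if \eqref{Eq:range} holds.
\end{theorem}
\begin{proof}
Necessity follows from Proposition \ref{P:necessary} and Douglas' lemma, constant $\theta$ being trivial. Assume that \eqref{Eq:range} holds but that $a$ is not removable. Take $r_k\to f$ as in Lemma \ref{L:sequence}, and choose $x_k$ with $\re\langle r_k(T)x_k,x_k\rangle<0$. Let $d\mu_k=\re r_k\,dm$, a positive measure on $\Gamma$. The singular part of $\nu_{x_k}$ is positive, so \eqref{Eq:rep} gives
\[
\int\nu'_{x_k}\,d\mu_k<C[r_k]_\rho\|x_k\|_\Delta^2.
\]
By Lemma \ref{L:lower}, this excludes $\|x_k\|_\Delta=0$, so we may take $\|x_k\|_\Delta=1$. Since $[r_k]_\rho\to0$, we obtain
\begin{equation}\label{Eq:limsup}
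\limsup_k\int\nu'_{x_k}\,d\mu_k\le0.
\end{equation}
By \eqref{Eq:res}, $\int\hat\omega\,d\mu_k\to0$ for each $\omega\in\Omega$. For a fixed $s<1$ close to $1$, Cauchy's theorem gives
\[
\mu_k(\Gamma)=\int_{|z|=s}\re r_k\,\frac{dz}{2\pi iz}\longrightarrow\int_{|z|=s}\re f\,\frac{dz}{2\pi iz}>0.
\]

We now use Richter's form of Carath\'eodory's theorem \cite{Ri}: the integrals of $n$ real integrable functions against a positive measure are reproduced by a positive measure with at most $n$ atoms. Replace $\mu_k$ by a positive measure with at most $\dim\Omega+2$ atoms, all in $\Gamma_{x_k}$, without changing the integrals of $1$, of $\nu'_{x_k}$ and of the functions $\hat\omega$. Pass to a subsequence along which the atoms and their weights converge. The limit is a non-zero balanced measure $\sum_{i=1}^l\alpha_i\delta_{\xi_i}$, with distinct points $\xi_i$ and $\alpha_i>0$.

Among the atoms of $\mu_k$ that converge to $\xi_i$, let $\xi_{i,k}$ be one where $\nu'_{x_k}$ is smallest. Let $\alpha_{i,k}\to\alpha_i$ be the total weight of those atoms. By Lemma \ref{L:lower}, $\nu'_{x_k}+C_0\ge0$ at every atom. Hence \eqref{Eq:limsup} gives
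\[
\sum_i\alpha_{i,k}\big(\nu'_{x_k}(\xi_{i,k})+C_0\big)\le\int(\nu'_{x_k}+C_0)\,d\mu_k\le C_0\sum_i\alpha_i+o(1).
\]
It follows that the numbers $\nu'_{x_k}(\xi_{i,k})$ are bounded and that
\[
\limsup_k\sum_i\alpha_i\nu'_{x_k}(\xi_{i,k})\le0.
\]
This contradicts Lemma \ref{L:strict}.
\end{proof}

\subsection{Extremal functions and the disc}

It remains to deduce Theorem \ref{T:B}. When $\sigma(T)\subset V$, Cartan's extension theorem and the relation $p(T)=0$ show that the Taylor calculus defines $h(T)$ for $h\in\O(V)$. This calculus is continuous for locally uniform convergence.

\begin{corollary}\label{C:inside}
Let $V$ be an irreducible Agler--McCarthy variety for $T$ with $\sigma(T)\subset V$. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\ol V$ is a minimal spectral set for $T$.
\item $\|\theta(T)\|=1$ for some non-constant inner function $\theta$.
\item $\|\phi(T)\|=\|\phi\|_V=1$ for some non-constant $\phi\in\O(V)$.
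\end{enumerate}
If they fail, then every smooth point of $V\setminus\sigma(T)$ is removable.
\end{corollary}
\begin{proof}
If (ii) fails, then each $\ran D_\theta$ is $H$ or $\{0\}$. Theorem \ref{T:main} then gives the last assertion, and with it (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is clear.

(ii)$\Rightarrow$(i): Suppose that a smooth point $a$ is removable. Choose $n$ with $\|T_1^n\|<1$, and let $u_i,v_i$ be attached to $z^n$ as in Subsection \ref{SS:defect}. These functions generate the unit ideal of $\A_a$, and $u_i=z^nv_i$. So $\sum_iv_i(T)^*v_i(T)$ is invertible, and hence so is $\Delta_{z^n}$. By Lemma \ref{L:diagonal}, $D_\theta^2$ dominates $\Delta_{z^n}$ for every non-constant inner $\theta$. Thus $\|\theta(T)\|<1$.

(iii)$\Rightarrow$(ii): Let $\Sigma$ be the weak-$*$ compact convex set of balanced probability measures. Its extreme points are finitely supported, since $\Omega$ is finite-dimensional. Let $\mathcal P\mu$ denote the Poisson integral of $\mu$ on $W$, normalized so that $\mathcal P(u\,dm)$ has boundary values $u$.

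For $\mu$ and $\theta$ as in Lemma \ref{L:balanced}(i), the measures $\re\frac{1+t\theta}{1-t\theta}\,dm$ converge to $\mu$ as $t\to1$. Thus $\mathcal P\mu=\re\frac{1+\theta}{1-\theta}$. The algebra $\O(V)$ is closed under locally uniform limits. By the Krein--Milman theorem, for every $\mu\in\Sigma$ we therefore have $\mathcal P\mu=\re h_\mu$ with $h_\mu\in\O(V)$. The map $\mu\mapsto\re h_\mu(T)$ is affine and norm continuous.

Assume that (ii) fails. Then $\re h_\mu(T)$ is positive and invertible for every extreme $\mu$. By Bauer's minimum principle, $\re h_\mu(T)\ge cI$ on $\Sigma$ for some $c>0$. Let $\phi\in\O(V)$ be non-constant with $\|\phi\|_V=1$, and put $f_t=(1+t\phi)/(1-t\phi)$. For $0<t<1$ this function is bounded, and its boundary measure $\re f_t\,dm$ is balanced by the residue theorem. Hence, for a fixed $s<1$ close to $1$,
\[
\re f_t(T)\ge c\Big(\int_{|z|=s}\re f_t\,\frac{dz}{2\pi iz}\Big)I.
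\]
Letting $t\to1$, we see that $\re f_1(T)$ is positive and invertible. Thus $\|\phi(T)\|<1$, and (iii) fails.
\end{proof}

\begin{corollary}\label{C:disc}
Let $S$ be a contraction and let $a\in\bD\setminus\sigma(S)$. Some spectral set for $S$ contained in $\ol\bD$ omits $a$ if and only if $\ran D_{S_a}=\ran D_{S_a^*}$.
\end{corollary}
\begin{proof}
By M\"obius invariance we may take $a=0$. Discarding the unimodular eigenspaces affects neither condition. Apply Theorem \ref{T:main} to $T=(S,S)$ and $V=\{z=w\}$. Here $\A_0=\bC[z,z^{-1}]$, and the inner functions are the finite Blaschke products. If $(r_j)$ is an orthonormal basis of $H^2\ominus\theta H^2$, then
\[
\|D_{\theta(S)}x\|^2=\sum_j\|D_Sr_j(S)x\|^2.
\]
So \eqref{Eq:inv} holds for all $\theta$ as soon as it holds for $\theta=z$. Thus $0$ is removable exactly when the seminorms $\|D_SSx\|$ and $\|D_Sx\|$ are equivalent.

Since $S$ is invertible and $SD_S=D_{S^*}S$, the second seminorm is equivalent to $\|D_{S^*}Sx\|$. The condition therefore says that $\|D_Sy\|$ and $\|D_{S^*}y\|$ are equivalent. By Douglas' lemma, this means that $\ran D_S=\ran D_{S^*}$.
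\end{proof}

We close by showing that Theorem \ref{T:main} requires irreducibility.

\begin{example}\label{E:lines}
Let $N=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$, $T=(N,0)$ and $V=\{(z,w)\in\bD^2:z^3=w^3\}$. Put $\zeta=e^{2\pi i/3}$. Every polynomial $q$ satisfies $q(T)=\frac13\sum_{j=0}^2q(N,\zeta^jN)$, so $V$ is an Agler--McCarthy variety for $T$. If $a\ne0$, then each $g\in\A_a$ is constant on the two lines not containing $a$. Hence $g(T)$ is scalar, and \eqref{Eq:range} holds.

Nevertheless, $a$ is not removable. By symmetry we may assume that $a$ lies on the line $w=z$, which we identify with $\bD$. Let $B$ be a small disc about $a$ in this line. By Corollary \ref{C:inside}, $\ol\bD\setminus B$ is not spectral for $N$. So there is a rational function $f_0$, bounded by $1$ on this set, with $f_0(0)=0$ and $|f_0'(0)|>1$. After multiplying $f_0$ by a constant of modulus at most $1$, we have $f_0'(0)=1+4t$ with $0<t<1/7$. The function
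\[
f=(1+t)z+3tw+(z^2+zw+w^2)\,\frac{f_0(z)-(1+4t)z}{3z^2}
\]
is regular on $\ol V\setminus B$. It equals $f_0$ on the line $w=z$. On the other two lines, $|f|^2\le1-t+7t^2<1$. Yet $\|f(T)\|=1+t$.\qed
\end{example}

\end{document}
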